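\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{subsection}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}{\operatorname{wt}}
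\newcommand{\lol}{\ell\ell}
\newcommand{\xra}{\xrightarrow}

\begin{document}
\title{An effective $p$-adic Kunz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a noetherian local ring of dimension $d$ is regular as soon as one Tor module of a perfectoid algebra against the residue field is annihilated by an element whose order along the maximal ideal is less than $1/(2d+3)$. This comes from a statement about arbitrary modules over the perfectoid algebra, for which we show that linear dependence on $d$ is optimal. We also prove that two consecutive self-Tor modules of a perfectoid algebra detect the regularity of a complete intersection, and that one does not.
\end{abstract}

\maketitle

\section{Introduction}
This paper measures how far from flat a perfectoid algebra over a singular noetherian ring must be. Fix a prime $p$. Kunz~\cite{Kunz} characterized regular rings of characteristic $p$ by the flatness of Frobenius. Bhatt, Iyengar, and Ma~\cite[Theorem~4.7]{BIM} found the counterpart in mixed characteristic: a noetherian ring with $p$ in its Jacobson radical is regular precisely when it has a faithfully flat perfectoid algebra.

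Flatness is more than one needs. Let $(R,\fm,k)$ be a noetherian local ring of dimension $d$ and $A$ a perfectoid $R$-algebra with $\fm A\ne A$. By \cite[Corollary~4.8]{BIM}, the ring $R$ is regular if $\Tor^R_i(A,k)=0$ for one $i\ge d$, and Hayashi~\cite[Theorem~B]{Hayashi} has recently shown that any $i\ge1$ will do. For $p$-torsionfree $R$, and under a faithfulness hypothesis, it also suffices that the higher Tor modules be killed by \emph{all} roots of $p$; see \cite[Section~5]{BIM}. These statements are silent when Tor is killed by \emph{one} root of $p$, or by some other fixed element that is close to being a unit. To quantify closeness we use the asymptotic order of an element $a\in A$ along $\fm$:
\[
\nu(a):=\lim_{N\to\infty}\tfrac1N\sup\{j\mid a^N\in\fm^jA\}\,.
\]
The modules $\Tor^R_i(A,k)$ are always killed by $\fm$, whose elements have order at least $1$. Over a singular ring, nothing of much smaller order kills any of them.

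\begin{Theorem}[see Corollary~\ref{cor:effective}]
Let $(R,\fm,k)$ be a noetherian local ring of dimension $d$ and $A$ a perfectoid $R$-algebra. If, for some $i\ge1$, the module $\Tor^R_i(A,k)$ is annihilated by an element $c\in A$ with $\nu(c)<1/(2d+3)$, then $R$ is regular.
\end{Theorem}

The case $c=1$ is Hayashi's theorem. The threshold is independent of $p$, $i$, and $A$, and it involves no invariant of $R$ other than the dimension. A global form is given in Theorem~\ref{thm:global}. The result is the case $U=A$ of the one below, in which $\fm_s$ denotes the ideal of elements of order at least $s$.

\begin{Theorem}[see Theorem~\ref{thm:main} and Example~\ref{ex:sharp}]
Let $R$ and $A$ be as above, with $R$ not regular. For each $A$-module $U$ and $i\ge0$, the annihilator $\fc$ of $\Tor^R_i(U,k)$ satisfies
\[
\fc^{2d+3}U\subseteq \fm_sU\quad\text{for all $s<1$},\qquad\text{and}\qquad \fc^{(d+1)(2d+3)}U\subseteq\fm U\,.
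\]
When $d\equiv2\pmod 3$, the exponent $2d+3$ cannot be lowered to $(d+1)/6$.
\end{Theorem}

In fact, we build $U/\fm U$ from $\Tor^R_i(U,k)$ by taking finite sums, subquotients, and a bounded number of extensions. In Section~\ref{sec:almost} this gives an almost Kunz theorem that needs only one Tor module, allows any idempotent ideal, and has no hypothesis on $p$-torsion. It also gives a mixed characteristic analog of a theorem of Aberbach and Li~\cite{AL}, in terms of normalized length.

The criterion in \cite[Theorem~4.7]{BIM} is stated with the hypothesis $\Tor^R_i(A,A)=0$ for $i\gg0$. Here a single degree is not enough.

\begin{Theorem}[see Theorem~\ref{thm:self} and Example~\ref{ex:conifold}]
Let $R$ be a noetherian, locally complete intersection ring with $p$ in its Jacobson radical, and $A$ a perfectoid $R$-algebra with $\Spec A\to\Spec R$ surjective. If $\Tor^R_i(A,A)$ vanishes for two consecutive positive values of $i$, then $R$ is regular. Vanishing for all odd $i$ does not suffice.
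\end{Theorem}

Two points are left open. The second theorem has the optimal order of growth, but our examples of this are modules. For $U=A$ we know only that the best threshold is at most $1/2$ when $d=2$, and we have not decided whether it tends to zero with $d$. Nor do we know whether the third theorem holds beyond complete intersections.

The proofs follow the divided powers of a variable of degree two in Tate's construction~\cite{Tate}. Such classes were used to rule out gaps in Hochschild homology by Avramov and Iyengar~\cite{AI}. That Koszul complexes on small elements behave like complexes of $k$-vector spaces is a principle found in \cite[Theorem~6.2.2]{AIM} and in the proof of \cite[Theorem~5.2]{BIM}. Our uniform version of it, Proposition~\ref{prp:perfectoid}, rests on the acyclic subcomplexes of Serre~\cite[Chapter~IV]{Serre}, and is close in spirit to the derived Brian\c{c}on--Skoda theorem of Ma, McDonald, R.G., and Schwede~\cite{MMRS}. Over noetherian rings, annihilators of homology were compared with integral closures by Corso, Huneke, Katz, and Vasconcelos~\cite{CHKV}.

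\section{Comparing Tor modules in different degrees}
Rings are commutative, complexes are graded homologically, and a complex is \emph{acyclic} if all its homology is zero. In this section $(R,\fm,k)$ is a noetherian local ring and $A$ is an arbitrary $R$-algebra.

\subsection{Relative Loewy length}
\label{ss:loewy}
Given $A$-modules $H$ and $N$, let $\lol_H(N)$ be the least $r$ such that $N$ has a filtration with $r$ successive quotients, each a subquotient of a finite direct sum of copies of $H$. This number is subadditive in short exact sequences. It does not increase when $N$ is replaced by a subquotient of a finite direct sum of copies of $N$. If $\lol_H(N)\le r$, then $\ann(H)^rN=0$, and $N$ lies in every Serre subcategory that contains $H$.

\subsection{An operator of degree two}
\label{ss:theta}
Suppose $R$ is not regular. Let $x_1,\dots,x_n$ be a minimal generating set of $\fm$ for which $T:=R/(x_2,\dots,x_n)$ is artinian. Write $t$ for the image of $x_1$ in $T$ and $m$ for the length of $T$, so that $m\ge2$. The exact sequence
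\[
0\to k\xra{\ t^{m-1}\ }T\xra{\ t\ }T\to k\to0
\]
defines a class $\theta\in\Ext^2_R(k,k)$. For each complex $Z$ of $A$-modules, it induces $A$-linear maps $\theta\colon\Tor^R_j(Z,k)\to\Tor^R_{j-2}(Z,k)$, natural in $Z$.

\begin{theorem}
\label{thm:compare}
In the setting of \ref{ss:theta}, suppose $x_1^w\in(x_2,\dots,x_n)A$ for an integer $w\ge1$. Let $L$ be a complex of finite free $A$-modules concentrated in degrees $0,\dots,l$. Let $U$ be an $A$-module and set $H:=\Tor^R_i(U,k)$, for some $i\ge0$. When $2r>i+l$ one has
\[
\lol_H\big(\theta^r\Tor^R_{2r}(L\otimes_AU,k)\big)\le(\lfloor l/2\rfloor+1)\cdot\min\{m,2w+1\}\,.
\]
\end{theorem}

The idea is that a class descending from degree $2r$ to degree $0$ in steps of two must either land on $\Tor^R_i(U,k)$ or jump over it. The first lemma below makes this precise, and the second controls the jumps.

\begin{lemma}
\label{lem:crossing}
Let $H$ and $X^0,\dots,X^{l+1}$ be graded modules over a ring, each with an endomorphism $\theta$ of degree $-2$. Suppose that $X^{l+1}=0$ and that there are exact sequences
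\[
(H_{h-j})^{r_j}\longrightarrow X^j_h\longrightarrow X^{j+1}_h\qquad(0\le j\le l,\ h\in\bbZ)
\]
compatible with $\theta$. If $i\ge0$ and $2r>i+l$, then $\theta^rX^0_{2r}$ has a filtration with quotients $N_0,\dots,N_l$, where $N_j$ is a subquotient of $(H_i)^{r_j}$ when $i+j$ is even, and of $(\theta H_{i+1})^{r_j}$ when $i+j$ is odd.
\end{lemma}

\begin{proof}
For even $h\le2r$, let $I^j_h$ be the image of $X^j_{2r}$ in $X^j_h$ under the appropriate power of $\theta$. Let $h_j$ be the largest even integer with $h_j\le i+j$, and set $I^j:=I^j_{h_j}$. Then $\theta^rX^0_{2r}$ is a quotient of $I^0$, and $I^{l+1}=0$. It is thus enough to find a submodule of $I^j$ of the kind prescribed for $N_j$, with quotient a subquotient of $I^{j+1}$.

If $i+j$ is even, then $h_j=h_{j+1}=i+j$, and the kernel of $I^j\to I^{j+1}$ will do. If $i+j$ is odd, then $h:=h_{j+1}=i+j+1$ and $I^j=\theta I^j_h$. The kernel $I'$ of $I^j_h\to I^{j+1}$ lies in the image of $(H_{i+1})^{r_j}$. So $\theta I'$ lies in the image of $(\theta H_{i+1})^{r_j}$, and $I^j/\theta I'$ is a quotient of $I^j_h/I'\subseteq I^{j+1}$.
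\end{proof}

\begin{lemma}
\label{lem:bockstein}
With notation as in Theorem~\ref{thm:compare}, one has
\[
\lol_H\big(\theta\Tor^R_{i+1}(U,k)\big)\le\min\{m-1,2w\}\,.
\]
\end{lemma}

\begin{proof}
For $0\le a\le m$ set $T_a:=T/t^aT$ and $H_j(a):=\Tor^R_j(U,T_a)$, so $H=H_i(1)$. For $a\ge1$, let $Z_a$ be the image of $H_{i+1}(a)\to H_{i+1}(1)$, and let $B_a$ be the kernel of the map $H\to H_i(a)$ induced by $t^{a-1}\colon k\to T_a$. One has
\[
\Tor^R_{i+1}(U,k)=Z_1\supseteq\dots\supseteq Z_m\qquad\text{and}\qquad B_1\subseteq\dots\subseteq B_m\subseteq H\,.
\]
The map $\theta$ factors through the connecting map of $0\to tT\to T\to k\to0$, so it kills $Z_m$. It therefore suffices to bound $\lol_H(Z_1/Z_m)$.

Fix $a$ with $1\le a<m$. The connecting map $\delta_a\colon H_{i+1}(a)\to H$ of the sequence $0\to k\to T_{a+1}\to T_a\to0$ has image $B_{a+1}$, and its kernel is the image of $H_{i+1}(a+1)$. The surjection $H_{i+1}(a)\to Z_a$ has as kernel the image of $t\colon H_{i+1}(a-1)\to H_{i+1}(a)$. Moreover $\delta_a\circ t=\delta_{a-1}$, by naturality. Hence $Z_a/Z_{a+1}$ and $B_{a+1}/B_a$ are both isomorphic to the quotient of $H_{i+1}(a)$ by the images of $H_{i+1}(a+1)$ and $H_{i+1}(a-1)$. In particular, $Z_a/Z_{a+1}$ is a subquotient of $H$. This gives the bound $m-1$.

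To get the bound $2w$, we check that $Z_a=Z_{a+1}$ when $w<a<m-w$. Let $Y$ be the complex obtained by tensoring an $R$-free resolution of $U$ with $T$. The homology of each $Y/t^bY$ is a module over $A\otimes_RT$, so it is killed by $t^w$. A class in $Z_a$ is represented by some $z\in Y_{i+1}$ with $\partial z=t^ah$. Since $Y$ is free over $T$, one has $\partial h\in t^{m-a}Y$. Thus $h$ is a cycle modulo $t^{m-a}$, and $t^wh=\partial z'+t^{m-a}h'$ for some $z'$ and $h'$. The element $z-t^{a-w}z'$ is congruent to $z$ modulo $t$, and its boundary $t^{m-w}h'$ lies in $t^{a+1}Y$. So the class belongs to $Z_{a+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Apply Lemma~\ref{lem:crossing} to the graded modules $\Tor^R(U,k)$ and $X^j:=\Tor^R(L_{\ge j}\otimes_AU,k)$, where $L_{\ge j}:=L/L_{<j}$. Each parity of $i+j$ occurs at most $\lfloor l/2\rfloor+1$ times. The even ones contribute at most $1$ each, and by Lemma~\ref{lem:bockstein} the odd ones contribute at most $\min\{m-1,2w\}$ each.
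\end{proof}

\section{Acyclic complexes over perfect and perfectoid rings}
In this section we construct the complexes to which Theorem~\ref{thm:compare} will be applied. Fractional exponents lie in $\bbZ[1/p]$, and $q$ denotes a power of $p$.

Let $g=g_1,\dots,g_d$, with $d\ge1$, be elements of a ring $S$ equipped with compatible systems of $p$-power roots. For $\tau>0$, let $J^\tau$ be the ideal generated by the monomials $g_1^{\alpha_1}\cdots g_d^{\alpha_d}$ with $\alpha_j\ge0$ and $\sum\alpha_j=\tau$. For $\tau\le0$, set $J^\tau:=S$. This is a decreasing multiplicative filtration, and $J^\tau=(g)J^{\tau-1}$ when $\tau\ge d$.

For an integer $\mu\ge1$, the Eagon--Northcott complex~\cite{EN} is a graded free resolution of $\bbZ[X_1,\dots,X_d]/(X_1,\dots,X_d)^\mu$ of length $d$. Its $j$th term is generated in degree $\mu_j$, where $\mu_0=0$ and $\mu_j=\mu+j-1$ for $j\ge1$. For $\mu=1$ it is the Koszul complex. Write $L(\mu;h)$ for its specialization at a sequence $h$ in $S$. When $L=L(\mu;g^\delta)$, with $\delta>0$, we let $J^\tau L$ denote the subcomplex whose $j$th term is $J^{\tau-\mu_j\delta}L_j$.

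\subsection{Perfect rings}
When $S$ is perfect of characteristic $p$, the Frobenius automorphism carries $J^\tau$ onto $J^{p\tau}$. Rescaling in this way removes the Artin--Rees constants from two familiar noetherian statements.

\begin{lemma}
\label{lem:perfect}
Let $B$ be a perfect ring and $b=b_1,\dots,b_d$ elements of $B$, with associated filtration $J_B$.
\begin{enumerate}[\quad\rm(1)]
\item For $L=L(\mu;b^\delta)$ and $\tau>(\mu+d-1)\delta$, the complex $J_B^\tau L$ is acyclic.
\item If $c$ is integral over $(b)$, then $c^a\in J_B^\tau$ whenever $a>0$ and $\tau<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $I=(h_1,\dots,h_d)$ be an ideal in a noetherian ring $S$. We claim there is an $r\ge0$ such that, for all integers $a\ge1$ and $N\ge(\mu+d-1)a+r$, the subcomplex of $L(\mu;h^a)$ with terms $I^{N-\mu_ja}L_j$ is acyclic. Make the Rees algebra $\mathcal R$ of $I$ a graded algebra over $P:=\bbZ[Y_1,\dots,Y_d]$ by sending $Y_j$ to $h_j$ in degree one. As the substitution $X_j\mapsto Y_j^a$ is flat, the homology of the subcomplex is the degree $N$ part of $\Tor^P(P/(Y_1^a,\dots,Y_d^a)^\mu,\mathcal R)$. The first argument here has a finite filtration by copies of $\bbZ$, placed in degrees less than $(\mu+d-1)a$. The graded $S$-module $\Tor^P(\bbZ,\mathcal R)$ is finitely generated, so it vanishes in internal degrees $\ge r$ for some $r$. The claim follows.

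Now let $z$ be a cycle in $J_B^\tau L$, of homological degree $j$. Choose a power $q_0$ of $p$, with $q_0\tau$ and $q_0\delta$ integers, and a finitely generated subring $S\subseteq B$ containing $h:=b^{1/q_0}$, so that the coordinates of $z$ lie in $(h)^{q_0(\tau-\mu_j\delta)}S$. The constant $r$ for $(S,h)$ also serves for the isomorphic pair $(S^{1/q},h^{1/q})$. For $q\gg0$ the claim applies to the latter, with $a=qq_0\delta$ and $N=qq_0\tau$. It yields an acyclic subcomplex of $J_B^\tau L$ that contains $z$.

(2) There is an $r$ with $c^q\in(b)^{q-r}$ for all $q\ge r$. Thus $c\in J_B^s$ for every $s<1$. Now take roots and powers.
\end{proof}

\subsection{Perfectoid rings}
\label{ss:perfectoid}
We use perfectoid rings in the sense of \cite[Definition~3.5]{BMS}, and need only the following facts; see \cite[Lemma~3.6]{BIM} and \cite[Section~3]{BMS}. A ring $A$ is perfectoid exactly when
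\[
A\cong W(B)/(\xi)\qquad\text{with}\qquad\xi=p-[\pi]u\,,
\]
where $B$ is a $\pi$-adically complete perfect ring and $u$ is a unit of $W(B)$. The element $\xi$ is not a zero divisor, and $A$ is reduced and $p$-adically complete. Write $c^\sharp$ for the image in $A$ of the Teichm\"uller lift $[c]$. The map $c\mapsto c^\sharp$ is multiplicative and induces an isomorphism $B/\pi\cong A/p$. One has $pA=\pi^\sharp A$. We set $\varpi:=(\pi^{1/p})^\sharp$.

\begin{proposition}
\label{prp:perfectoid}
Let $A$ be a perfectoid ring and $\fa$ an ideal containing $p$. Suppose $\fa$ is integral over $(y)$, for elements $y=y_1,\dots,y_d$ of $\fa$ with $d\ge1$. There exist $g_1,\dots,g_d$ in $\fa$, with compatible systems of $p$-power roots, whose filtration $J$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item $\fa\subseteq J^s$ for every $s<1$.
\item For $L=L(\mu;g^\delta)$ and $\tau>(\mu+d-1)\delta$, the complex $J^\tau L$ is acyclic.
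\item $J^d\subseteq(y)$. In particular, $\fa^{d+1}\subseteq(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of \ref{ss:perfectoid}.

\emph{Step 1: the choice of $g$.} Write $y_j\equiv c^\sharp+h^\sharp\pmod{p^2}$, with $c\in B$ and $h\in\pi B$, and set $b_j:=c+h$. Raising the congruence $(b_j^{1/p})^\sharp\equiv(c^{1/p})^\sharp+(h^{1/p})^\sharp\pmod p$ to the $p$th power shows that $g_j:=b_j^\sharp$ satisfies
\[
g_j\equiv y_j\pmod{p\varpi}\,.
\]
In particular $g_j\in\fa$. Its roots are the elements $(b_j^{1/q})^\sharp$.

\emph{Step 2: if $c\in B$ and $c^\sharp\in\fa$, then $c$ is integral over $(b)$.} Suppose not. There is then a valuation ring $V$ of a residue field of $B$, containing the image of $B$, with $c\notin(b)V$; see \cite[Propositions~1.1.5 and~6.8.2]{HS}. The ring $V$ is perfect. Passing to a smaller valuation ring, we may assume that $V$ is centered at a maximal ideal of $B$, so that $\pi\in\fm_V$. Replacing $c$ by $\pi$ if $\pi\notin cV$, we may also assume $\pi\in cV$.

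Consider the $A$-algebra $V^\sharp:=W(V)/(\xi)$, and the kernel $\mathfrak M$ of $V^\sharp\to V/\fm_V$. The element $c^\sharp$ is not a zero divisor in $V^\sharp$. Indeed, if $\pi=0$ in $V$, then $V^\sharp=V$ and $c\ne0$. Otherwise $p,\xi$ is a regular sequence in $W(V)$, so $V^\sharp$ is $p$-torsionfree, and $c^\sharp$ divides $p$. Since $b_j\in c\,\fm_V$, both $g_j$ and $p\varpi$ lie in $c^\sharp\mathfrak M$, and hence so does $y_j$. An equation of integral dependence for $c^\sharp$ over $(y)$ now gives $(c^\sharp)^N\in(c^\sharp)^N\mathfrak M$ for some $N$. This forces $1\in\mathfrak M$, which is absurd.

In particular, Lemma~\ref{lem:perfect}(2) applies to $\pi$. Setting $\gamma:=1/p^2$, one gets $\pi^{1-\gamma}\in J_B^{2\gamma}$. Thus $(\pi^{1-\gamma})^\sharp\in J^\gamma+pA$. As $p$ is a multiple of $(\pi^{1-\gamma})^\sharp$ by an element of the Jacobson radical, it follows that $p\in J^\gamma$.

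\emph{Step 3: a filtration on $W:=W(B)$.} Set
\[
J_W^\tau:=\Big\{\sum_{l\ge0}[c_l]p^l\ \Big|\ c_l\in J_B^{\tau-l\gamma}\text{ for all }l\Big\}\,.
\]
Membership means that the $l$th Witt coordinate lies in $J_B^{p^l(\tau-l\gamma)}$ for every $l$. The $l$th Witt addition polynomial is isobaric of weight $p^l$, so $J_W^\tau$ is closed under addition. It contains $p^NW$ for $N\gg0$, and is stable under multiplication by $p$ and by Teichm\"uller lifts. Hence it is an ideal. Also $[c]J_W^\tau\subseteq J_W^{\tau+s}$ for $c\in J_B^s$ and $s\ge0$. We claim that the following sequences are exact:
\begin{equation}
\label{eq:two}
0\to J_W^{\tau-\gamma}\xra{\ p\ }J_W^\tau\to J_B^\tau\to0\qquad\text{and}\qquad0\to J_W^{\tau-\gamma}\xra{\ \xi\ }J_W^\tau\to J^\tau\to0\,.
\end{equation}
The first is exact by definition. It shows that $J_W^\tau$ is generated by $pJ_W^{\tau-\gamma}$ and the lifts of the monomials in $b$ of degree $\tau$. Since $p\in J^\gamma$, induction on $\lceil\tau/\gamma\rceil$ shows that the image of $J_W^\tau$ in $A$ is $J^\tau$. Finally, suppose $\xi z\in J_W^\tau$. If $z\in J_W^s$, then $pz=\xi z+[\pi]uz$ lies in $J_W^{\min\{\tau,\,s+2\gamma\}}$, so $z\in J_W^{\min\{\tau-\gamma,\,s+\gamma\}}$. Iterating from $s=0$ gives $z\in J_W^{\tau-\gamma}$. Thus the second sequence is exact.

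\emph{Step 4: proof of} (1). By Step 3, $c\in J_B^s$ implies $c^\sharp\in J^s$. So Step 2 and Lemma~\ref{lem:perfect}(2) give $c^\sharp\in J^s$ whenever $c^\sharp\in\fa$ and $s<1$. Such elements generate $\fa$, since $\pi^\sharp$ is one of them.

\emph{Step 5: proof of} (2). Let $L_W:=L(\mu;[b^\delta])$, and define the subcomplexes $J_W^\tau L_W$ as before. Consider the two morphisms
\[
p,\ \xi\colon J_W^{\tau-\gamma}L_W\longrightarrow J_W^\tau L_W\,.
\]
By \eqref{eq:two} and Lemma~\ref{lem:perfect}(1), the first is a quasi-isomorphism, and the cone of the second is quasi-isomorphic to $J^\tau L$. Their difference is $[\pi^\gamma]$ times the morphism $[\pi^{1-\gamma}]u$. They are therefore homotopic after tensoring with the Koszul complex on $[\pi^\gamma]$. It follows that $(\pi^\gamma)^\sharp$, and hence $p$, acts bijectively on $\HH(J^\tau L)$. On the other hand, $p\in J^\gamma$ implies that $(g)$ becomes the unit ideal in $A[1/p]$, so $(J^\tau L)[1/p]=L[1/p]$ is acyclic. Thus $\HH(J^\tau L)=0$.

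\emph{Step 6: proof of} (3). For $s<1$ one has $p\in J^s$ and $\varpi\in J^{s/p}$, so $p\varpi\in J^{1+\epsilon}$ for some $\epsilon>0$. For $\tau\ge d$, Step 1 then gives
\[
J^\tau=(g)J^{\tau-1}\subseteq(y)+J^{\tau+\epsilon}\,.
\]
Since each $g_j$ is in the radical of $(y)$, one has $J^\tau\subseteq(y)$ for $\tau\gg0$. Hence $J^d\subseteq(y)$. The last assertion follows from (1).
\end{proof}

\section{Applications}
We now prove the theorems announced in the Introduction.

\subsection{The order function}
\label{ss:order}
Let $(R,\fm,k)$ be a noetherian local ring and $A$ a perfectoid $R$-algebra. We may and do assume $p\in\fm$, for otherwise $A=0$. The function $\nu\colon A\to[0,\infty]$ satisfies
\[
\nu(a+b)\ge\min\{\nu(a),\nu(b)\},\qquad\nu(ab)\ge\nu(a)+\nu(b),\qquad\nu(a^N)=N\nu(a)\,.
\]
So $\fm_s:=\{a\in A\mid\nu(a)\ge s\}$ is an ideal. If $g_1,\dots,g_d$ lie in $\fm A$, then $J^s\subseteq\fm_s$.

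When $k$ is finite, we will need to enlarge it. Let $h\in\bbZ[t]$ be monic and irreducible modulo $p$, of degree $f$ prime to $[k:\bbF_p]$, and write $(-)'$ for $-\otimes_\bbZ\bbZ[t]/(h)$. The ring $R'$ is local with maximal ideal $\fm R'$. The ring $A'=W(B\otimes\bbF_{p^f})/(\xi)$ is perfectoid and is a Galois extension of $A$. The ideal of elements of order $\ge s$ in $A'$ is Galois stable and contracts to $\fm_s$, so it equals $\fm_sA'$. For an $A$-module $U$ and an $R$-module $M$, one has $\Tor^{R'}_j(U',M')\cong\Tor^R_j(U,M)^f$ as $A$-modules. Thus Theorems~\ref{thm:main} and~\ref{thm:window} below descend from $R'$ to $R$.

\begin{theorem}
\label{thm:main}
Let $(R,\fm,k)$ be a noetherian local ring of dimension $d$ that is not regular, $A$ a perfectoid $R$-algebra, and $U$ an $A$-module. For each $i\ge0$, the module $H:=\Tor^R_i(U,k)$ satisfies
\[
\lol_H(U/\fm_sU)\le2d+3\quad\text{for all $s<1$},\qquad\text{and}\qquad\lol_H(U/\fm U)\le(d+1)(2d+3)\,.
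\]
In particular, $\fc:=\ann_AH$ satisfies $\fc^{2d+3}U\subseteq\fm_sU$ and $\fc^{(d+1)(2d+3)}U\subseteq\fm U$.
\end{theorem}

\begin{proof}
If $d=0$, then $\fm A=0$ because $A$ is reduced, and $H\cong U\otimes_k\Tor^R_i(k,k)$ is a direct sum of at least one copy of $U$. So assume $d\ge1$.

Write $\widehat R=Q/I$, with $(Q,\fn)$ regular and $0\ne I\subseteq\fn^2$. Let $m$ be the largest integer with $I\subseteq\fn^m$, and pick $f\in I\setminus\fn^{m+1}$. Choose a minimal generating set $x_1,\dots,x_n$ of $\fm$ such that the initial form of $f$ involves $x_1^m$ and such that $y:=x_2,\dots,x_{d+1}$ generates a reduction of $\fm$. These are nonempty open conditions on a basis of $\fm/\fm^2$, so by \ref{ss:order} we may assume that they can be met. The ring $T=R/(x_2,\dots,x_n)$ then has length $m$, and
\[
x_1^m=\sum_{j\ge2}a_jx_j\qquad\text{with}\quad a_j\in\fm^{m-1}\,.
\]
Let $\theta$ be as in \ref{ss:theta}. Apply Proposition~\ref{prp:perfectoid} to $\fm A$ and $y$, to get $g$ and $J$. Note that $x_1^{d+1}\in(x_2,\dots,x_n)A$.

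Fix $s<1$. For a large power $q$ of $p$, set
\[
L:=L(q-d;g^{1/q})\qquad\text{and}\qquad\fb:=(g_1^{1/q},\dots,g_d^{1/q})^{q-d}\,,
\]
and choose $\rho\in\bbZ[1/p]$ with $1-1/q<\rho<1$. Then $\fm\subseteq J^\rho$, and $J^\tau L$ is acyclic for $\tau\ge\rho$. In particular, $L\to L/J^\rho L$ is a quasi-isomorphism, so $\fm$ kills $\HH_0(L)=A/\fb$. As $\fb\subseteq J^{1-d/q}$, we can take $q$ so large that
\[
\fb\subseteq\fm_s\,,\qquad\fb^{d+1}\subseteq J^d\subseteq\fm A\,,\qquad\text{and}\qquad\rho\,(d+\tfrac32)-1>d\,.
\]
The ideal $\fb$ is finitely generated. Filtering $U/\fm U$ by its powers, we see that both assertions follow from the inequality $\lol_H(U/\fb U)\le2d+3$.

Theorem~\ref{thm:compare} applied to all of $L$ would give a bound quadratic in $d$. The point of the next claim is that when $m$ is large, only a short piece of $L$ is needed.

\begin{claim}
Set $l:=\lfloor2(d+1)/m\rfloor$. For each $r\ge1$, the image of the composite
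\[
\Tor^R_{2r}(L_{\le l},k)\longrightarrow\Tor^R_{2r}(L,k)\xra{\ \theta^r\ }\Tor^R_0(L,k)=A/\fb
\]
contains $1$.
\end{claim}

Grant this for the moment. Each $u\in U$ defines a morphism $L_{\le l}\to L_{\le l}\otimes_AU$, so by naturality $\theta^r\Tor^R_{2r}(L_{\le l}\otimes_AU,k)$ maps onto $U/\fb U$. For $r\gg0$, Theorem~\ref{thm:compare} with $w=d+1$ yields
\[
\lol_H(U/\fb U)\le\big(\lfloor(d+1)/m\rfloor+1\big)\cdot\min\{m,2d+3\}\,.
\]
The right side is at most $d+1+m\le2d+2$ when $m\le d+1$, and at most $2d+3$ otherwise. This is the desired inequality.

We prove the Claim. Let $D:=R\langle e_1,\dots,e_n,\sigma\rangle$ be the dg algebra on exterior variables $e_j$ of degree one and a divided power variable $\sigma$ of degree two, with
\[
\partial e_j=x_j\qquad\text{and}\qquad\partial\sigma=x_1^{m-1}e_1-\sum_{j\ge2}a_je_j\,.
\]
Give $e_j$ weight $1$ and $\sigma^{(b)}$ weight $bm$. As $m\ge2$, each basis monomial $\omega$ of $D$ satisfies $\wt\omega\le(m/2)\deg\omega$. The coefficient of a monomial $\omega'$ in $\partial\omega$ lies in $\fm^{\wt\omega-\wt\omega'}$. Therefore
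\[
G:=\bigoplus_{\deg\omega<2r}\big(J^{\rho\,(rm-\wt\omega)}L\big)\otimes\omega
\]
is a subcomplex of $L\otimes_RD$, and it contains the cycle $\partial(1\otimes\sigma^{(r)})$. For $\deg\omega<2r$ one has
\begin{equation}
\label{eq:weight}
rm-\wt\omega\ge(2r-\deg\omega)\,m/2\ge1\,.
\end{equation}
So $G$, filtered by $\deg\omega$, has acyclic quotients, and is acyclic. Consequently there is a cycle $z=1\otimes\sigma^{(r)}-z'$ in $L\otimes_RD$ with $z'\in G_{2r}$.

Let $F$ be a free resolution of $k$ over $R$ and $D\to F$ a morphism lifting the identity of $k$. It takes $z$ to a class $[z]\in\Tor^R_{2r}(L,k)$, and we assert that $\theta^r[z]=\pm1$. The minimal resolution of $k$ over $T$ is $E:=T\langle e_1,\sigma\rangle$, and up to sign $\theta^r$ is represented by a comparison map $F\to E$ followed by the cocycle $E\to k$ dual to $\sigma^{(r)}$. The composite $D\to F\to E$ is homotopic to the surjection that kills $e_2,\dots,e_n$. Since $\partial D\subseteq\fm D$, the resulting cocycle on $D$ has value $\pm1$ on $\sigma^{(r)}$. As $z'$ involves only monomials of degree less than $2r$, the assertion follows.

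It remains to show that $[z]$ maps to zero in $\Tor^R_{2r}(L_{>l},k)$. When $j>l$ one has $jm/2\ge d+\frac32$. By \eqref{eq:weight} and the choice of $q$, the component of $z$ in $L_j\otimes_RD_{2r-j}$ thus has coefficients in $J^\tau$, for some $\tau>d$ that we can take independent of $j$. So the class in question comes from the homology of $L_{>l}\otimes_A(J^\tau\otimes_RF)$. It now suffices to verify that
\[
J^\tau\otimes_RF\longrightarrow A\otimes_RF
\]
is zero in the derived category of $A$. Let $K:=L(1;g)$ be the Koszul complex on $g$. The $g_j$ lie in $\fm A$, so they act null-homotopically on $A\otimes_RF$, and hence $A\otimes_RF\to K\otimes_RF$ is a split monomorphism. The composite $J^\tau\to A\to K$ factors through $J^\tau K$, which is acyclic by Proposition~\ref{prp:perfectoid}(2). This proves the Claim, and with it the theorem.
\end{proof}

\begin{corollary}
\label{cor:effective}
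Let $(R,\fm,k)$ be a noetherian local ring of dimension $d$ and $A$ a perfectoid $R$-algebra. If $c\cdot\Tor^R_i(A,k)=0$ for some $i\ge1$ and some $c\in A$ with $\nu(c)<1/(2d+3)$, then $R$ is regular.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:main} gives $(2d+3)\nu(c)\ge s$ for every $s<1$.
\end{proof}

\begin{remark}
\label{rem:completion}
Suppose $A$ is an $R$-algebra with bounded $p$-torsion whose $p$-adic completion $\widehat A$ is perfectoid; for example, $A=R^+$ when $R$ is a domain. Then $p$ acts bijectively on the homology of the cone of $A\to\widehat A$. Passing to $\widehat A$ thus changes neither $\Tor^R(A,k)$ nor $\nu$, and the corollary holds for $A$ as well.
\end{remark}

One might hope for an exponent in Theorem~\ref{thm:main} that does not depend on $d$. There is none, even for elements that kill $\Tor^R_i(U,k)$ for all $i>d$.

\begin{example}
\label{ex:sharp}
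Set $k:=\bbF_p$ and fix $N\ge1$. For $1\le j\le N$, let $Q_j:=k[x_j,y_j,z_j]$ and $S_j:=k[u_j,v_j]$, with variables of degree $1$ and $1/2$, respectively. Set $f_j:=x_jz_j-y_j^2$, and identify $R_j:=Q_j/(f_j)$ with the subring $k[u_j^2,u_jv_j,v_j^2]$ of $S_j$. Then $S_j=R_j\oplus M_j$, where $M_j$ is generated in degree $1/2$. Consider the map
\[
R:=\big(\textstyle\bigotimes_jQ_j\big)/(f_1+\dots+f_N)\longrightarrow S:=\textstyle\bigotimes_jS_j\,.
\]
The ring $R$ is a singular quadric of dimension $d=3N-1$. Fix $i>d$.

As an $R$-module, $S$ is a direct sum of tensor products of the $R_j$ and $M_j$. A summand that has a factor $R_j$ is extended from the polynomial ring $\bigotimes_{j'\ne j}Q_{j'}$, over which $R$ is flat, so it has finite projective dimension. The remaining summand is generated in degree $N/2$. Hence $\Tor^R_i(S,k)$ lives in degrees $\ge i+N/2$.

Set $E:=\lfloor N/2\rfloor+1$ and $U_e:=S/S_{\ge e}$ for integers $0\le e\le E$. The exact sequence
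\[
\Tor^R_i(S,k)\longrightarrow\Tor^R_i(U_e,k)\longrightarrow\Tor^R_{i-1}(S_{\ge e},k)
\]
shows that the middle term lives in degrees $\ge i+e-1$. On the other hand, $k$ has a linear resolution over $R$, so $\Tor^R_i(U_{e-1},k)$ lives in degrees $<i+e-1$. The surjection $U_e\to U_{e-1}$ therefore induces zero on $\Tor^R_i(-,k)$.

Let a new variable $c$ act on $U':=U_1\oplus\dots\oplus U_E$ through these surjections. Localize $R$ and $S[c]$ at the origin, let $A$ be the perfect closure of the latter, and set $U:=A\otimes_{S[c]}U'$. As $A$ is flat over $S[c]$, the element $c$ kills $\Tor^R_i(U,k)$. However $U'/S_{>0}U'\cong k[c]/(c^E)$, which gives $c^{E-1}U\not\subseteq\sqrt{\fm A}\,U$. Thus an exponent that can replace $2d+3$ must be at least $E$, and $E>(d+1)/6$.

When $N=1$, the module $M_1$ has a linear resolution, so for $i\ge1$ the module $\Tor^R_i(S,k)$ lives in a single degree. It follows that $u_1$ kills $\Tor^R_i(A,k)$. Since $\nu(u_1)=1/2$, the threshold in Corollary~\ref{cor:effective} cannot exceed $1/2$ when $d=2$.
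\end{example}

The complex $L$ also yields an effective test for arbitrary $R$-modules. The product of annihilators that appears is in the manner of Roberts~\cite{Roberts}.

\begin{theorem}
\label{thm:window}
Let $(R,\fm,k)$ be a noetherian local ring of dimension $d$, let $A$ be a perfectoid $R$-algebra, and $U$ an $A$-module. Let $M$ be an $R$-module with $\Tor^R_i(k,M)\ne0$. The product $\fc$ of the annihilators of $\Tor^R_j(U,M)$, for $i-d\le j\le i$, satisfies $\fc U\subseteq\fm_sU$ for all $s<1$, and $\fc^{d+1}U\subseteq\fm U$.
\end{theorem}

\begin{proof}
If $d=0$, take $L:=A$ and $\fb:=0$. Otherwise choose $L$ and $\fb$ as in the proof of Theorem~\ref{thm:main}, starting from any reduction of $\fm$ with $d$ generators. In either case $L$ is quasi-isomorphic to a complex of $A/\fm A$-modules. The same is then true of $L\otimes_AU$, as one sees by resolving $U$ over $A$. The K\"unneth formula gives an isomorphism of graded $A$-modules
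\[
\Tor^R(L\otimes_AU,M)\cong\HH(L\otimes_AU)\otimes_k\Tor^R(k,M)\,.
\]
So $U/\fb U$ is a direct summand of $\Tor^R_i(L\otimes_AU,M)$. Filtering $L$ by homological degree shows that $\fc$ kills this module.
\end{proof}

In particular, when $\fm A\ne A$, the vanishing of $\Tor^R_j(A,M)$ for $i-d\le j\le i$ implies $\Tor^R_i(k,M)=0$. This is the range asked for in \cite[Remark~4.2]{BIM}.

\subsection{Regularity}
We turn to rings that need not be local.

\begin{theorem}
\label{thm:global}
Let $R$ be a noetherian ring with $p$ in its Jacobson radical. Then $R$ is regular if and only if there is a perfectoid $R$-algebra $A$ with the following property: for each maximal ideal $\fm$ of $R$ there exists an $i\ge1$ such that
\[
\big(\ann_A\Tor^R_i(A,R/\fm)\big)^{(d+1)(2d+3)}\not\subseteq\fm A\,,\qquad\text{where $d=\dim R_\fm$}.
\]
\end{theorem}

\begin{proof}
If $R$ is regular, the faithfully flat perfectoid algebra of \cite[Theorem~4.7]{BIM} has this property. Conversely, fix $\fm$. The ring $A_\fm$ is reduced, so it has bounded $p$-torsion, and its $p$-adic completion $A'$ is perfectoid by \cite[Example~3.8(7)]{BIM}. As in Remark~\ref{rem:completion}, one has $\Tor^R_j(A,R/\fm)\cong\Tor^{R_\fm}_j(A',R/\fm)$ for all $j\ge0$. Theorem~\ref{thm:main}, applied to $R_\fm\to A'$, shows that $R_\fm$ is regular.
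\end{proof}

For a complete intersection, the operator $\theta$ has a counterpart that acts on all Tor modules. This makes Lemma~\ref{lem:crossing} applicable to $\Tor^R(A,A)$.

\begin{theorem}
\label{thm:self}
Let $R$ be a noetherian, locally complete intersection ring with $p$ in its Jacobson radical. Let $A$ be a perfectoid $R$-algebra such that $\fm A\ne A$ for every maximal ideal $\fm$ of $R$. If $\Tor^R_i(A,A)=0=\Tor^R_{i+1}(A,A)$ for some $i\ge1$, then $R$ is regular.
\end{theorem}

\begin{proof}
Suppose $R_\fm$ is not regular for some maximal ideal $\fm$, and set $k:=R/\fm$. Write the completion $R'$ of $R_\fm$ as $Q/(f)$, where $Q$ is a local complete intersection and $f$ is a regular element in the square of its maximal ideal. Each complex of free $R'$-modules carries an Eisenbud operator $\chi$ of degree $-2$, defined by lifting the differential to $Q$ and writing $\widetilde\partial^2=f\widetilde\chi$. These operators commute up to homotopy with morphisms of complexes~\cite[Section~1]{Eisenbud}. On Tate's minimal resolution of $k$, the operator $\chi$ lowers the divided powers of the variable attached to $f$; see \cite[Theorem~4]{Tate}. So $\chi$ is surjective on $\Tor^{R'}(k,k)$.

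Apply Proposition~\ref{prp:perfectoid} to $\fm A$ and a set of generators $y_1,\dots,y_n$ of $\fm$, and fix $\delta$ with $0<\delta<1/n$. The Koszul complex $K$ on $g^\delta$ is quasi-isomorphic to a complex of $k$-vector spaces, and $\HH_0(K)\ne0$ since $\fm A\ne A$. Let $X_j$ act on $R'\otimes_RA$ by $g_j^\delta$, and take a free resolution $F$ of this module over $R'[X_1,\dots,X_n]$. Lifting $F$ to $Q[X_1,\dots,X_n]$ gives an operator $\chi$ on $F$ that commutes with the $X_j$.

Let $P$ be the Koszul complex of $X_1,\dots,X_n$ on $F$. It is an $R'$-free resolution of $R'\otimes_RK$, on which $\chi$ induces an Eisenbud operator. Thus $P$ is homotopy equivalent to a direct sum of shifts of the minimal resolution of $k$. It follows that $\chi\otimes1$ is surjective on $\HH(P\otimes_{R'}P)$, and that $\HH_0(P\otimes_{R'}P)\ne0$.

On the other hand, $P\otimes_{R'}P$ is a Koszul complex on $2n$ elements with coefficients in $F\otimes_{R'}F$, whose homology is $R'\otimes_R\Tor^R(A,A)$. Filter it by Koszul degree and apply Lemma~\ref{lem:crossing}, with $\chi\otimes1$ in the role of $\theta$. The hypothesis yields $(\chi\otimes1)^r\HH_{2r}(P\otimes_{R'}P)=0$ for $r\gg0$, a contradiction.
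\end{proof}

\begin{example}
\label{ex:conifold}
Let $R:=\bbF_p[x,y,u,v]/(xv-yu)$, and consider the two charts of a small resolution of $\Spec R$:
\[
S_1:=\bbF_p[x,y,s]\ \text{ with }(u,v)=(sx,sy),\qquad S_2:=\bbF_p[u,v,t]\ \text{ with }(x,y)=(tu,tv)\,.
\]
Let $A$ be the perfect closure of $S_1\times S_2$. The map $\Spec A\to\Spec R$ is surjective. We claim that $\Tor^R_i(A,A)=0$ for every odd $i$. As $A$ is flat over $S_1\times S_2$, by symmetry it suffices to check this for $\Tor^R_i(S_1,S_j)$, with $j=1,2$.

By \cite[Theorem~4]{Tate}, an $R$-free resolution of $S_1$ is given by $R[z]\langle e_1,e_2,\sigma\rangle$, with $\partial e_1=u-zx$, $\partial e_2=v-zy$, and $\partial\sigma=xe_2-ye_1$. After tensoring with $S_j$, the differential takes the form
\[
\partial e_1=\alpha a\,,\qquad\partial e_2=\alpha b\,,\qquad\partial\sigma=\beta\zeta\,,\qquad\text{where }\zeta:=ae_2-be_1\,.
\]
Here $(a,b,\alpha,\beta)$ is $(x,y,s-z,1)$ when $j=1$, and $(u,v,1-zt,t)$ when $j=2$. In both cases $a,b$ is a regular sequence and $\alpha\ne0$, so the cycles of degree $2r+1$ are the multiples of $\zeta\sigma^{(r)}$. This element is a boundary, for
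\[
\partial(e_1e_2\sigma^{(r)})=\alpha\zeta\sigma^{(r)}\qquad\text{and}\qquad\partial\sigma^{(r+1)}=\beta\zeta\sigma^{(r)}\,,
\]
and $\alpha$ and $\beta$ generate the unit ideal.
\end{example}

\section{Almost flatness}
\label{sec:almost}
In this section we spell out what Theorem~\ref{thm:main} says about weaker notions of vanishing. Given an ideal $I$ of $A$ with $I=I^2$, call an $A$-module \emph{$I$-almost zero} if $I$ annihilates it. The choice $I=A$ gives ordinary vanishing, and $I=\sqrt{pA}$ gives the notion used in \cite{BIM}.

\begin{corollary}
\label{cor:almost}
Let $R$ be a noetherian ring with $p$ in its Jacobson radical, $A$ a perfectoid $R$-algebra, and $I$ an idempotent ideal of $A$. Suppose that for each maximal ideal $\fm$ of $R$ the module $A/\fm A$ is not $I$-almost zero, whereas $\Tor^R_i(A,R/\fm)$ is $I$-almost zero for some $i\ge1$. Then $R$ is regular.
\end{corollary}

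\begin{proof}
Every power of the annihilator of $\Tor^R_i(A,R/\fm)$ contains $I$, and $I\not\subseteq\fm A$. Thus Theorem~\ref{thm:global} applies.
\end{proof}

The condition on $A/\fm A$ cannot be dropped, since without it all the modules $\Tor^R_i(A,R/\fm)$ are $I$-almost zero, whatever $R$ may be. For $I=\sqrt{pA}$ it follows from the hypotheses of Theorem~5.3, and from those of Corollary~5.7, in \cite{BIM}; see the proof of Theorem~5.2 and Proposition~5.6 there. Both results are therefore special cases of Corollary~\ref{cor:almost}. Over a local ring one root of $p$ is enough. Indeed, writing $p^\epsilon$ for $(\pi^\epsilon)^\sharp$, Corollary~\ref{cor:effective} shows that $R$ is regular when $p^\epsilon\Tor^R_i(A,k)=0$ for some $i\ge1$ and some $\epsilon>0$ with $\epsilon\,\nu(p)<1/(2d+3)$.

Finally, by a \emph{length function} we mean a function from $A$-modules to $[0,\infty]$ that is additive in short exact sequences and vanishes on the zero module.

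\begin{corollary}
\label{cor:length}
Let $(R,\fm,k)$ be a noetherian local ring, $A$ a perfectoid $R$-algebra, and $\lambda$ a length function on $A$-modules. If some $A$-module $U$ satisfies $\lambda(U/\fm U)>0$ and $\lambda(\Tor^R_i(U,k))=0$ for some $i\ge1$, then $R$ is regular.
\end{corollary}

\begin{proof}
The modules on which $\lambda$ vanishes form a Serre subcategory. Now use Theorem~\ref{thm:main} and \ref{ss:loewy}.
\end{proof}

For example, let $R$ be a complete local domain of mixed characteristic with perfect residue field. Take for $A$ the perfectoidization considered by Cai, Lee, Ma, Schwede, and Tucker~\cite{CLMST}, and for $\lambda$ Faltings' normalized length, extended by $\infty$ to modules not killed by a power of $\fm$. Then $\lambda(A/\fm A)\ge1$, by \cite[Theorem~E]{CLMST}. It is shown in \cite[Section~4]{CLMST} that $R$ is regular if $\Tor^R_i(A,k)$ has normalized length zero for all $i\ge1$. By Corollary~\ref{cor:length}, a single $i$ suffices, as in the theorem of Aberbach and Li~\cite{AL} in characteristic $p$.

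\end{document}
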